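\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill $\Box$\bigskip}

\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\Ind}{\mathop{\rm Ind}\nolimits}
\newcommand{\IBr}{\mathop{\rm IBr}\nolimits}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\title{Cartan matrices of blocks: a sharp reduction to quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectral radius of the Cartan matrix of a block is at most that of a block of the same defect of a direct product of quasisimple groups and a $p$-group. It follows that the Cartan invariants of all $p$-blocks are bounded by $|D|^\gamma$, where $D$ is a defect group, if and only if the same bound holds for the spectral radii of blocks of quasisimple groups. For $2$-blocks with abelian defect groups we find the best possible exponent for the spectral radius, which is attained by the Janko group $J_1$. We also disprove the local conjecture of Holm and Willems on degrees of Brauer characters.
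\end{abstract}

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. All groups are finite, and $B$ denotes a block of $kG$ with defect group $D$. As usual $k(B)$ and $l(B)$ are the numbers of irreducible ordinary and Brauer characters of $B$.

In~\cite{ea14} Eaton classifies the blocks with defect group $C_2\times C_2\times C_2$ up to Morita equivalence. He deduces that the Cartan invariants of a $2$-block of defect at most three do not exceed $|D|$, and asks what concrete restrictions Cartan matrices satisfy. The question of their size has a long history. Brauer asked in Problem 22 of~\cite{br63} whether the Cartan invariants are always at most $|D|$. This holds for $p$-solvable groups by~\cite{fo61}, but fails for $Sz(8)$ by~\cite{la73}, and by an arbitrarily large factor for other Suzuki groups by~\cite{cf80}. Related bounds for decomposition numbers and for the trace of the Cartan matrix are disproved in~\cite{ns17}. D\"uvel~\cite{du04} reduced the existence of \emph{some} bound in terms of $D$ to quasisimple groups, and such a bound was obtained for abelian $2$-groups in~\cite{ekks14}. In general its existence is part of Donovan's conjecture, a proof of which is given in the recent preprint~\cite{oa26}. We do not use that result.

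Our concern is how large the bound has to be. For this the largest Cartan invariant $c(B)$ is an awkward quantity, since it can grow on passing to an extension of degree prime to $p$. We work instead with the largest eigenvalue $\rho(B)$ of the Cartan matrix, which was studied by Kiyota, Murai and Wada in~\cite{kw93} and~\cite{kmw02}. It is multiplicative on tensor products of blocks, it equals $|Q|$ for the group algebra of a $p$-group $Q$, and
\begin{equation}
\label{compare}
c(B)\ \leq\ \rho(B)\ \leq\ l(B)\,c(B).
\end{equation}
The main theorem reduces the estimation of $\rho(B)$ to quasisimple groups with no loss at all.

\begin{theorem}
\label{main}
Let $B$ be a block of $kG$ with defect group $D$. Then there are quasisimple groups $L_1,\ldots,L_t$, where $t\geq 0$, and blocks $b_i$ of $kL_i$ with defect groups $D_i$, such that:

(i) $Z(L_i)$ is a $p'$-group and $L_i/Z(L_i)$ is involved in $G$;

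(ii) $D_i$ is involved in $D$, and $|D_1|\cdots|D_t|\leq |D|$;

(iii) $\displaystyle \frac{\rho(B)}{|D|}\ \leq\ \prod_{i=1}^t\frac{\rho(b_i)}{|D_i|}$.
\end{theorem}

If $Q$ is a group of order $|D|/|D_1|\cdots|D_t|$, then (iii) says that $\rho(B)\leq\rho(kQ\otimes b_1\otimes\cdots\otimes b_t)$, and these two blocks have the same defect. So the supremum of $\rho(B)$ over the blocks of a given defect may be computed on such direct products alone.

The second theorem shows that nothing is lost by the passage from $c(B)$ to $\rho(B)$ either. The case $\gamma=1$ is Brauer's problem for the prime $p$.

\begin{theorem}
\label{equiv}
For a prime $p$ and a real number $\gamma\geq 1$ the following are equivalent:

(i) $c(B)\leq |D|^\gamma$ for every $p$-block $B$;

(ii) there is a constant $a$ such that the decomposition numbers of every $p$-block $B$ satisfy $d_{\chi\varphi}^2\leq a\,k(B)^a|D|^\gamma$;

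(iii) $\rho(B)\leq |D|^\gamma$ for every $p$-block $B$;

(iv) $\rho(B)\leq |D|^\gamma$ for every $p$-block $B$ of a quasisimple group whose centre is a $p'$-group.
\end{theorem}

We have not been able to decide whether these conditions hold for some $\gamma$, and we do not determine the best exponent for any prime. For abelian $2$-groups, however, we can compute the best exponent for $\rho(B)$. The extremal block is one of the eight listed in~\cite{ea14}. Let $\rho_0=17.37\ldots$ be the largest root of
$$x^4-22x^3+85x^2-82x+16,$$
and put $\mu=(\rho_0/8)^{1/3}=1.295\ldots$ and $\gamma_0=\log_8\rho_0=1.37\ldots$.

\begin{theorem}
\label{abelian}
Let $B$ be a $2$-block whose defect group $D$ is abelian of rank $r$. Then
$$c(B)\ \leq\ \rho(B)\ \leq\ \mu^r|D|\ \leq\ |D|^{\gamma_0}.$$
The last two inequalities are equalities for the principal block of any direct power of $J_1$.
\end{theorem}

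The bound $|D|$ of~\cite{ea14} does not itself extend to elementary abelian $2$-groups of larger rank, so some exponent greater than one is needed even for $c(B)$.

\begin{proposition}
\label{example}
The principal $2$-block of $(A_5\wr C_7)^m$ has elementary abelian defect groups of order $2^{14m}$ and has a Cartan invariant equal to $2^{15m}$.
\end{proposition}

\begin{proof}
We may take $m=1$. Let $U$ be a simple $kA_5$-module of dimension two. The Cartan invariants of $A_5$ at $(k,k)$, $(k,U)$ and $(U,U)$ are $4$, $2$ and $2$. The module $S=U\otimes k\otimes\cdots\otimes k$ of the base group has seven conjugates. So $\Ind S$ is simple, and its projective cover is induced from that of $S$. Its diagonal Cartan invariant is the sum of the Cartan invariants at $(S,{}^gS)$ for $g\in C_7$. This is $2\cdot4^6+6\cdot2\cdot2\cdot4^5=2^{15}$.
\end{proof}

Taking $t=0$ in Theorem \ref{main} recovers the inequality $\rho(B)\leq|D|$ for $p$-solvable groups (see~\cite{kw93}). More generally we have the following positive answer to Brauer's question.

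\begin{corollary}
Suppose that every nonabelian simple group involved in $G$ has cyclic Sylow $p$-subgroups. Then $c(B)\leq\rho(B)\leq|D|$ for every block $B$ of $kG$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} we may assume that $D$ is cyclic and nontrivial. Let the Brauer tree have $e$ edges and exceptional multiplicity $m$. Consider an edge with ends $u$ and $v$, where $v$ is not exceptional. The sum of the corresponding row of the Cartan matrix is at most $m\deg u+\deg v$. Since $\deg u+\deg v\leq e+1$, this is at most $me+1=|D|$. The spectral radius is at most the largest row sum.
\end{proof}

Finally put
$$\tau(B)=\frac{\dim_k B}{\sum_{\varphi\in\IBr(B)}\varphi(1)^2}.$$
The local conjecture of Holm and Willems~\cite{hw07} asserts that $\tau(B)\leq l(B)|D|$. Li and Zhang~\cite{lz26} study a weakened version, and prove that $\tau(B)<2^r|D|$ for $2$-blocks with nontrivial abelian defect groups of rank $r$. Now $\tau(B)$ is the Rayleigh quotient of the Cartan matrix at the vector of degrees, so $\tau(B)\leq\rho(B)$. Hence Theorem \ref{abelian} replaces their factor $2^r$ by $\mu^r$. The original conjecture is false.

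\begin{theorem}
\label{holmwillems}
If $n\geq 50000$, then the principal $2$-block $B$ of $(A_5)^4\wr S_n$ satisfies $\tau(B)>l(B)|D|$. Further, for every constant $a$ there are principal $2$-blocks with $\tau(B)>a\,k(B)^a|D|^{1.14}$.
\end{theorem}

\section{Quoted results}

Write $G^0$ for the set of $p$-regular elements of $G$. For a complex class function $\psi$ on $G^0$ put $\|\psi\|_G^2=|G|^{-1}\sum_{g\in G^0}|\psi(g)|^2$. The Gram matrix of $\IBr(G)$ for this norm is the inverse of the Cartan matrix (see~\cite[Chapter 2]{na98}). This gives the first part of the next lemma. The second is the Perron--Frobenius theorem, the Cartan matrix of a block being indecomposable. We write $P_S$ for the projective cover of $S$, and extend functions on simple modules additively over composition factors.

\begin{lemma}
\label{tools}
(i) Let $\psi=\sum_\varphi x_\varphi\varphi$ be a linear combination of irreducible Brauer characters of $G$ lying in blocks of spectral radius at most $\lambda$. Then $\sum_\varphi|x_\varphi|^2\leq\lambda\|\psi\|_G^2$. For combinations of the elements of $\IBr(B)$, the least constant $\lambda$ for which this inequality always holds is $\rho(B)$.

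(ii) Let $v$ be a positive function on the simple $B$-modules. If $v(P_S)\leq\lambda v(S)$ for all $S$, then $\rho(B)\leq\lambda$. The same holds with both inequalities reversed. There is a positive $v$ with $v(P_S)=\rho(B)v(S)$ for all $S$.
\end{lemma}

We use the theory of covering blocks as in~\cite[Chapter 9]{na98}, and in particular the following facts. Let $B$ cover a block $b$ of $N\lhd G$. Then $D\cap N$ is a defect group of a conjugate of $b$. If $C_G(D\cap N)\leq N$, then $B$ is the only block covering $b$, and if also $b$ is $G$-stable, then $DN/N$ is a Sylow $p$-subgroup of $G/N$. Factoring out a central $p$-subgroup $Z$ divides both $|D|$ and the Cartan matrix by $|Z|$.

\begin{proposition}[Clifford theory, see {\cite[Chapter 8]{na98}}]
\label{clifford}
Let $N\lhd G$, let $\theta\in\IBr(N)$ have stabilizer $T$, and put $Y=T/N$. There is a central extension $\hat T$ of $T$ by a cyclic $p'$-group $Z$, containing $N$ as a normal subgroup, such that $\theta$ extends to some $\hat\theta\in\IBr(\hat T)$. Put $\hat Y=\hat T/N$, and let $\nu$ be the linear character of $Z$ under $\hat\theta$. Then $\beta\mapsto\Ind_T^G(\hat\theta\beta)$ is a bijection from the irreducible Brauer characters of $\hat Y$ over $\nu^{-1}$ to those of $G$ over $\theta$.
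\end{proposition}

The remaining results are needed only for Theorem \ref{abelian}.

\begin{proposition}[\cite{kp90}]
\label{kp}
Suppose that $B$ covers a $G$-stable nilpotent block of $N\lhd G$. Then $B$ is Morita equivalent to a block, with defect group isomorphic to $D$, of a central $p'$-extension of a group of order $[G:N]\,|D\cap N|$.
\end{proposition}

\begin{proposition}
\label{classification}
Let $b$ be a $2$-block of a quasisimple group with centre of odd order, and suppose that its defect group $P$ is abelian. Then $b$ is Morita equivalent to one of the following blocks, with defect group isomorphic to $P$:

(i) a block with a normal defect group;

(ii) the principal block of $A\times A_5$, where $A$ is an abelian $2$-group;

(iii) the principal block of $SL_2(2^n)$ for some $n\geq2$, or of $\Aut(SL_2(8))$;

(iv) the principal block of $J_1$.
\end{proposition}

\begin{proof}
By~\cite[Theorem 6.1]{ekks14}, which depends on the classification of finite simple groups, there are four possibilities. The first is that $b$ is isomorphic to the principal block of $SL_2(2^n)$. The second is that $P\cong C_2\times C_2\times C_2$, and then the main theorem of~\cite{ea14} applies. The third is that $b$ is covered by a nilpotent block of a larger group, and then $b$ is Morita equivalent to its Brauer correspondent by~\cite{pu11}. The last is that $b$ is Morita equivalent to the tensor product of a nilpotent block and a block with Klein four defect groups. The first factor is Morita equivalent to the group algebra of its defect group, and by~\cite{li94} the second is Morita equivalent to the principal block of $C_2\times C_2$, $A_4$ or $A_5$.
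\end{proof}

\section{Preliminary results}

For quotients which are $p$-groups or $p'$-groups, the behaviour of $\rho$ under normal subgroups goes back to~\cite{kw93} and~\cite{kmw02}. We include a proof of what we need.

\begin{lemma}
\label{lower}
Let $N\lhd G$ and let $B$ cover a block $b$ of $kN$. Then $\rho(B)\geq\rho(b)$, with equality if $[G:N]$ is prime to $p$.
\end{lemma}

\begin{proof}
By Lemma \ref{tools}(ii) there is a positive function $v$ on the simple modules in the $G$-conjugates of $b$, with $v(P_U)=\rho(b)v(U)$ for all such $U$. For a $B$-module $X$ put $w(X)=v(\Res^G_NX)$. Let $S$ be a simple $B$-module. The projective module $\Res_N^GP_S$ maps onto the semisimple module $\Res_N^GS$, so it has the projective cover of $\Res_N^GS$ as a summand. Hence $w(P_S)\geq\rho(b)w(S)$. If $[G:N]$ is prime to $p$, then $J(kG)=J(kN)kG$. In that case $\Res^G_NP_S$ is itself the projective cover, and equality holds. Now apply Lemma \ref{tools}(ii).
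\end{proof}

The key step is the following upper bound, in which $G/N$ is arbitrary. The idea is to estimate the norm of a combination of Brauer characters one coset of $N$ at a time. Only $p$-regular cosets contribute, and to each of these Lemma \ref{lower} applies.

\begin{proposition}
\label{key}
Let $N\lhd G$ and let $B$ cover a block $b$ of $kN$. Then there are a central $p'$-extension $\hat Y$ of a subgroup of $G/N$, and a block $f$ of $k\hat Y$ whose defect groups are isomorphic to subgroups of $DN/N$, such that
$$\rho(B)\leq\rho(b)\rho(f).$$
\end{proposition}

\begin{proof}
Let $\Theta$ be a set of representatives for the $G$-orbits of irreducible Brauer characters in the conjugates of $b$. For $\theta\in\Theta$ let $T_\theta$, $Y_\theta$, $\hat Y_\theta$, $\hat\theta$ and $\nu_\theta$ be as in Proposition \ref{clifford}. The elements of $\IBr(B)$ are then uniquely of the form $\varphi_{\theta,\beta}=\Ind_{T_\theta}^G(\hat\theta\beta)$. Call a block of $k\hat Y_\theta$ \emph{relevant} if it contains some $\beta$ with $\varphi_{\theta,\beta}\in\IBr(B)$.

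\emph{Claim.} The defect groups of a relevant block embed in $DN/N$.

Fix $\theta$ and write $T=T_\theta$. Put $\bar A=kG/J(kN)kG$, and let $\epsilon\in\bar A$ be the primitive central idempotent of $kN/J(kN)$ belonging to $\theta$. If $V$ affords $\hat\theta$, then
$$\epsilon\bar A\epsilon\cong\End_k(V)\otimes A_\theta,$$
where $A_\theta$ is the direct factor of $k\hat Y_\theta$ lying over $\nu_\theta^{-1}$. Here $A_\theta$ is the algebra of $N$-fixed points of $\epsilon\bar A\epsilon$, and $T$ acts on it by the conjugation action of $Y_\theta$. Let $e_B$ be the block idempotent of $B$. Then $\epsilon e_B\epsilon$ is the sum of the relevant block idempotents of $A_\theta$. Write $e_B=\Tr_{DN}^G(x)$ with $x\in(kG)^{DN}$. Since $\epsilon$ is fixed by $T$, the Mackey formula gives
$$\epsilon e_B\epsilon=\sum_{g\in T\backslash G/DN}\Tr^T_{T\cap{}^g(DN)}(\epsilon\,{}^gx\,\epsilon).$$
Each $\epsilon\,{}^gx\,\epsilon$ is fixed by $N$ and so lies in $A_\theta$. By Rosenberg's lemma each relevant block idempotent is a relative trace from a subgroup of $Y_\theta$ which is contained in a conjugate of $DN/N$. The claim follows, since $\hat Y_\theta\to Y_\theta$ is injective on $p$-subgroups.

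Choose a relevant block $f$ with $\rho(f)$ as large as possible, as $\theta$ varies. Let $\psi=\sum x_{\theta,\beta}\varphi_{\theta,\beta}$ be any linear combination of the elements of $\IBr(B)$, and put $\psi_\theta=\sum_\beta x_{\theta,\beta}\beta$. Then
$$\psi=\sum_{\theta\in\Theta}\Ind_{T_\theta}^G(\hat\theta\psi_\theta).$$
All the $\beta$ occurring in $\psi_\theta$ lie over $\nu_\theta^{-1}$, so $|\psi_\theta|$ is a function on $Y_\theta^0$. By Lemma \ref{tools}(i) applied to $\hat Y_\theta$,
\begin{equation}
\label{top}
\sum_\beta|x_{\theta,\beta}|^2\ \leq\ \frac{\rho(f)}{|Y_\theta|}\sum_{y\in Y_\theta^0}|\psi_\theta(y)|^2.
\end{equation}

Now let $s$ be a $p$-regular element of $G/N$, which we regard also as a subset of $G$. Let $m$ be its order, and let $M/N=\langle s\rangle$. For each $\theta$ fix representatives $t$ for the cosets $tT_\theta$ in $G$, and let $\Omega(s)$ be the set of pairs $(\theta,t)$ with $t^{-1}st\in Y_\theta$.

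Let $(\theta,t)\in\Omega(s)$. The preimage of $\langle t^{-1}st\rangle$ in $\hat Y_\theta$ is an abelian $p'$-group. Choose a linear character $\lambda_0$ of it over $\nu_\theta^{-1}$. Then $\hat\theta\lambda_0$ is an extension of $\theta$ to $t^{-1}Mt$, and $\psi_\theta\lambda_0^{-1}$ is a function on $\langle t^{-1}st\rangle$. Conjugating by $t$ we obtain an extension $\eta_{\theta,t}\in\IBr(M)$ of ${}^t\theta$ and a scalar $z_{\theta,t}$ such that
$$(\hat\theta\psi_\theta)(t^{-1}gt)=z_{\theta,t}\,\eta_{\theta,t}(g)\quad(g\in s\cap G^0),\qquad |z_{\theta,t}|=|\psi_\theta(t^{-1}st)|.$$
By the induction formula, $\psi$ agrees on $s\cap G^0$ with $\sum_{\Omega(s)}z_{\theta,t}\eta_{\theta,t}$. So the class function on $M^0$ which equals $\psi$ on $s$ and vanishes elsewhere is
$$\frac1m\sum_{(\theta,t)\in\Omega(s)}\ \sum_{\lambda}\overline{\lambda(s)}\,z_{\theta,t}\,\lambda\eta_{\theta,t},$$
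where $\lambda$ runs over the $m$ linear characters of $M/N$. The ${}^t\theta$ are distinct, so the $\lambda\eta_{\theta,t}$ are distinct irreducible Brauer characters of $M$. They lie in blocks covering conjugates of $b$, and these blocks have spectral radius $\rho(b)$ by Lemma \ref{lower}. We apply Lemma \ref{tools}(i) to $M$ and multiply by $m$, obtaining
\begin{equation}
\label{coset}
\sum_{(\theta,t)\in\Omega(s)}|\psi_\theta(t^{-1}st)|^2\ \leq\ \frac{\rho(b)}{|N|}\sum_{g\in s\cap G^0}|\psi(g)|^2.
\end{equation}

Sum (\ref{coset}) over all $p$-regular $s$ and divide by $[G:N]$. Every element of $G^0$ lies in exactly one such $s$, so the right hand side becomes $\rho(b)\|\psi\|_G^2$. On the left, each of the $[G:T_\theta]$ choices of $t$ contributes $\sum_{y\in Y_\theta^0}|\psi_\theta(y)|^2$. Hence
$$\sum_{\theta\in\Theta}\frac1{|Y_\theta|}\sum_{y\in Y_\theta^0}|\psi_\theta(y)|^2\ \leq\ \rho(b)\|\psi\|_G^2.$$
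With (\ref{top}) this gives $\sum|x_{\theta,\beta}|^2\leq\rho(f)\rho(b)\|\psi\|_G^2$. Since $\psi$ was arbitrary, the result follows from Lemma \ref{tools}(i).
\end{proof}

In the other direction, wreath products preserve a large spectral radius while making the number of characters negligible.

\begin{proposition}
\label{wreath}
Let $b$ be a block of $kH$ with defect group $P\neq1$, and let $m,n\geq1$. There is a unique block $B$ of $H^m\wr S_n$ covering $b^{\otimes mn}$, and it has the following properties:

(i) $|D|\leq|P|^{mn}p^n$;

(ii) $\rho(B)\geq\rho(b)^{mn}$ and $\tau(B)\geq\tau(b)^{mn}$;

(iii) $k(B)\leq\exp\bigl(\pi\sqrt{2nk(b)^m/3}\,\bigr)$ and $l(B)\leq\exp\bigl(\pi\sqrt{2nl(b)^m/3}\,\bigr)$.
\end{proposition}

\begin{proof}
The block $b_0=b^{\otimes mn}$ of the base group is stable. Its defect group $P^{mn}$ has centralizer contained in the base group, since $P\neq1$. So $B$ is unique and $|D|=|P|^{mn}(n!)_p$, which gives (i).

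The first part of (ii) is Lemma \ref{lower}. By uniqueness $B$ is a crossed product of $b_0$ with $S_n$, so $\dim B=n!\dim b_0$. The ideal $J(b_0)B$ is nilpotent, so $\dim B/J(B)\leq n!\dim b_0/J(b_0)$. The denominator of $\tau(B)$ is $\dim B/J(B)$, and the second part follows.

Let $p_u(n)$ be the number of $u$-tuples of partitions of total size $n$. By the representation theory of wreath products, $k(B)=p_u(n)$ for $u=k(b)^m$, and $l(B)\leq p_u(n)$ for $u=l(b)^m$. For $x>0$ we have
$$\log p_u(n)-nx\ \leq\ -u\sum_{i\geq1}\log(1-e^{-ix})=u\sum_{j\geq1}\frac1{j(e^{jx}-1)}\ \leq\ \frac{u\pi^2}{6x}.$$
Taking $x=\pi\sqrt{u/(6n)}$ gives (iii).
\end{proof}

It remains to deal with the simple groups in Proposition \ref{classification}.

\begin{lemma}
\label{janko}
The principal $2$-block of $J_1$ has spectral radius $\rho_0$. Further $\rho_0>17.3$ and $\mu>9/7$.
\end{lemma}

\begin{proof}
The simple modules have dimensions $1,20,56,56,76$, and by~\cite{lm78} the Cartan matrix is
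$$\begin{pmatrix}8&4&4&4&4\\4&4&3&3&1\\4&3&4&2&2\\4&3&2&4&2\\4&1&2&2&4\end{pmatrix}.$$
Its characteristic polynomial is $(x-2)(x^4-22x^3+85x^2-82x+16)$. The quartic factor is negative at $17.3$, and $8\cdot(9/7)^3<17.1$.
\end{proof}

The modules used in the next proof are those of Alperin~\cite{al79}.

\begin{lemma}
\label{sl2}
For $n\geq2$ the principal $2$-block of $SL_2(2^n)$ has spectral radius at most $(18/7)^n$.
\end{lemma}

\begin{proof}
Put $X=\mathbb{Z}/n\mathbb{Z}$, and let $V_i$, for $i\in X$, be the Frobenius twists of the natural module. The simple modules are the self-dual modules $V_I=\bigotimes_{i\in I}V_i$ for $I\subseteq X$. The module $V_X$ is projective, and the others lie in the principal block. In the Grothendieck ring $V_i^2=2+V_{i+1}$. Put $t=4/7$ and define $v(V_I)=t^{|I|}$.

Let $I\neq X$. We have $\Hom(V_X\otimes V_{X\setminus I},V_I)\cong\End(V_X)\neq0$. So $P_{V_I}$ is a summand of $V_X\otimes V_{X\setminus I}$, whose class is $V_I\prod_{i\notin I}(2+V_{i+1})$. For $i\notin I$ let $h=h(i)\geq0$ be such that $i+1,\ldots,i+h$ lie in $I$ and $i+h+1$ does not. The class is the product over $i\notin I$ of the elements
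$$(2+V_{i+1})V_{i+1}\cdots V_{i+h}\ =\ 2+V_{i+h+1}+2\sum_{j=1}^hV_{i+j}\cdots V_{i+h},$$
where the equality follows by induction on $h$. The right hand side involves only the indices $i+1,\ldots,i+h+1$, and these sets of indices partition $X$ as $i$ varies. Hence $v$ is multiplicative on this product, and
$$v(P_{V_I})\leq\prod_{i\notin I}a_{h(i)},\qquad\text{where } a_h=2+t+2(t+\cdots+t^h).$$
Now $a_0=18/7$ and $t(2+t)=72/49$. For $h\geq1$ we have
$$a_h-a_{h-1}=2t^h\leq\tfrac87<\tfrac{23}{49}\cdot\tfrac{18}7\leq\tfrac{23}{49}a_{h-1}.$$
So $a_h\leq t(2+t)a_{h-1}$, and therefore $a_h\leq t^h(2+t)^{h+1}$. It follows that $v(P_{V_I})\leq(2+t)^nv(V_I)$, and Lemma \ref{tools}(ii) applies.
\end{proof}

\section{Proofs of the main theorems}

We prove Theorem \ref{main}.

\medskip
\begin{proof}
Write $Z=O_{p'}(Z(G))$. We use induction on $[G:Z]$. If $G/Z$ is trivial or of prime order, then $G$ is abelian. So $\rho(B)=|D|$, and we take $t=0$.

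Suppose that $G/Z$ is nonabelian simple. Then $L_1=[G,G]$ is quasisimple with centre a $p'$-group, and $G=ZL_1$. A block $b_1$ of $kL_1$ covered by $B$ has defect group $D$, and $\rho(b_1)=\rho(B)$ by Lemma \ref{lower}. We take $t=1$.

Otherwise there is $N\lhd G$ with $Z<N<G$. Let $b$ be a block of $kN$ covered by $B$ with defect group $D\cap N$. Let $\hat Y$ and $f$ be as in Proposition \ref{key}, and let $R$ be a defect group of $f$. Then $|D\cap N|\,|R|\leq|D|$, so
$$\frac{\rho(B)}{|D|}\ \leq\ \frac{\rho(b)}{|D\cap N|}\cdot\frac{\rho(f)}{|R|}.$$
The groups $N$ and $\hat Y$ have central $p'$-subgroups of index at most $[N:Z]$ and $[G:N]$ respectively, so induction applies to $b$ and to $f$. Every nonabelian simple group involved in $N$ or $\hat Y$ is involved in $G$, and both $D\cap N$ and $R$ are involved in $D$. The two lists of blocks of quasisimple groups, taken together, therefore satisfy (i)--(iii).
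\end{proof}

We prove Theorem \ref{equiv}.

\medskip
\begin{proof}
If (iv) holds, then Theorem \ref{main} gives $\rho(B)\leq|D|\prod_i|D_i|^{\gamma-1}\leq|D|^\gamma$, which is (iii). By (\ref{compare}), (iii) implies (i). Since $d_{\chi\varphi}^2\leq c(B)$, (i) implies (ii).

Suppose that (ii) holds. Each Cartan invariant is a sum of $k(B)$ products of two decomposition numbers, so by (\ref{compare}) every block satisfies
$$\rho(B)\leq a\,k(B)^{a+2}|D|^\gamma.$$
Let $b$ be a counterexample to (iv), with defect group $P$. Then $P\neq1$, and we may fix $m$ with $\rho(b)^m>2p^\gamma|P|^{m\gamma}$. The blocks $B$ of Proposition \ref{wreath} then satisfy $\rho(B)>2^n|D|^\gamma$, while $\log k(B)=O(\sqrt n)$. This is a contradiction for large $n$.
\end{proof}

We prove Theorem \ref{abelian}. The reductions at the start are the standard ones, used also in~\cite{ekks14} and~\cite{ea14}.

\medskip
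\begin{proof}
The first inequality is (\ref{compare}), and the last holds because $2^r\leq|D|$ and $\gamma_0=1+\log_2\mu$. The statement about $J_1$ follows from Lemma \ref{janko}. We must show that $\rho(B)\leq\mu^r|D|$.

This holds for the blocks listed in Proposition \ref{classification}. In case (i) we have $\rho(B)\leq|D|$, by Proposition \ref{key} with $N=D$. In cases (ii) and (iii) we use Lemmas \ref{sl2} and \ref{lower}, noting that $A_5\cong SL_2(4)$ and $18/7<2\mu$. Case (iv) is Lemma \ref{janko}.

Let $B$ be a counterexample with $[G:Z]$ minimal, where $Z=O_{2'}(Z(G))$. By the Fong--Reynolds theorem, every block of a normal subgroup which is covered by $B$ is $G$-stable. Suppose that $B$ covers a nilpotent block of $N\lhd G$. Then it covers a nilpotent block of $NZ$, and Proposition \ref{kp} and minimality give $NZ=Z\times O_2(NZ)$. In particular $O_{2'}(G)=Z$.

Let $L_1,\ldots,L_t$ be the components of $G$, and let $E$ be their product, so that $F^*(G)=ZO_2(G)E$. Let $b_E$ be the block of $kE$ covered by $B$. It covers a unique block of each $kL_i$, with defect group $D\cap L_i$. If $D\cap L_i$ were central in $L_i$, then $B$ would cover a block of the normal closure of $L_i$ with central defect groups. Such a block is nilpotent, contrary to the previous paragraph. Hence the abelian group $D$ centralizes a noncentral element of each $L_i$, and so normalizes each $L_i$. It also centralizes its subgroup $O_2(G)$. So $D$ and $E$ are contained in the normal subgroup
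$$K=C_G(O_2(G))\cap\bigcap_{i=1}^tN_G(L_i).$$
The group $C_K(E)$ centralizes $F^*(G)$ and so is abelian. By the Schreier conjecture $K/C_K(E)E$ is solvable. Hence $K/E$ is solvable.

Let $b_K$ be the block of $kK$ covered by $B$. Apply Proposition \ref{key} to $K\lhd G$. The block $f$ has defect zero, so $\rho(B)\leq\rho(b_K)$. Now apply it to $E\lhd K$. This time $f$ is a block of a solvable group, so $\rho(f)\leq[D:D\cap E]$ by Theorem \ref{main}. Hence
$$\frac{\rho(B)}{|D|}\ \leq\ \frac{\rho(b_E)}{|D\cap E|}.$$
The ratio on the right is unchanged on factoring out $O_2(Z(E))$. The resulting block is isomorphic to a tensor product of blocks $b_i$ of the quasisimple groups $L_i/O_2(Z(L_i))$. The direct product of their defect groups is a quotient of $D\cap E$. So these defect groups are abelian, and their ranks $r_i$ have sum at most $r$. By Proposition \ref{classification} and the cases already treated, $\rho(B)/|D|\leq\prod_i\mu^{r_i}\leq\mu^r$, a contradiction.
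\end{proof}

Finally we prove Theorem \ref{holmwillems}.

\medskip
\begin{proof}
The principal $2$-block $b$ of $A_5$ has dimension $44$, defect groups of order $4$, and simple modules of dimensions $1,2,2$. So $\tau(b)=44/9$. Let $B$ be the block of $(A_5)^m\wr S_n$ given by Proposition \ref{wreath}, which is the principal block. For $m=4$ we obtain
$$\log\frac{\tau(B)}{l(B)|D|}\ \geq\ n\log\frac{(44/9)^4}{2^9}-\pi\sqrt{54n}\ >\ 0.109\,n-23.1\sqrt n,$$
and this is positive for $n\geq50000$.

For the second statement note that $44/9>4^{1.14}$. So we may fix $m$ with $(44/9)^m>2\cdot(2\cdot4^m)^{1.14}$. Then $\tau(B)>2^n|D|^{1.14}$ for all $n$, while $\log k(B)=O(\sqrt n)$, and the result follows on taking $n$ large.
\end{proof}

\end{document}
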